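# Birkhoff's theorem in two-dimensional gravity of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider covariant theories of gravity in two dimensions with any number of derivatives. If a solution has no local degrees of freedom, its linearized integration constants are dual to its Killing vectors, and analytic deformations can destroy these vectors only in pairs. This gives a Birkhoff theorem for arbitrary tensor fields and arbitrary order. For the metric alone, we then classify the regular analytic solutions of every conserved field equation: an equation of order $N$ leaves $N-4$ functions and three constants free. Among the analytic metric theories, Birkhoff's theorem holds exactly for $\mathcal L=f(R)\sqrt g$.

KEY: Higher-derivative gravity in 1+1 dimensions, Birkhoff theorem, conserved charges, general solution

## 1 Introduction

In two dimensions, Birkhoff's theorem says that a vacuum solution possesses a local Killing vector. It is known for three kinds of models:

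1. The fourth-order theories $\mathcal L=f(R)\sqrt g$. For $f''\ne0$, Schmidt [1] proves the theorem and integrates the field equation in terms of one constant.

2. Dilaton theories with second-order field equations, and the related first-order models.

3. Spherically symmetric sectors of higher-dimensional theories that reduce to such dilaton theories.

In each case the Killing vector is read off from the explicit field equations. Our aim is to find the property of a theory that produces this vector, and to extend the classification of [1] to all orders. We use the following model.

Let $\varphi=(g_{ij},\psi)$, where $g_{ij}$ is a metric of either signature on a connected oriented surface. The symbol $\psi$ denotes finitely many tensor fields, possibly none. The Lagrangian $\mathcal L$ is a 2-form built covariantly from $\varphi$ and finitely many derivatives. Lagrangians and fields are real analytic unless stated otherwise.

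For a solution $\varphi$, let $\mathcal D$ be the linearized Euler–Lagrange operator, and let $\mathcal K\xi=\pounds_\xi\varphi$ be the Lie derivative. The action principle and covariance give
$$\mathcal D^*=\mathcal D,\qquad \mathcal D\mathcal K=0,\qquad \mathcal K^*\mathcal D=0, \tag{1}$$
where the star denotes the formal adjoint.

A *Killing vector* is a germ $\xi$ with $\mathcal K\xi=0$, so it preserves all the fields. The dimension $\kappa(\varphi)\le3$ of the space of these germs does not depend on the point, because analytic Killing vectors continue along every path [18]. On analytic germs at a point $o$ we put
$$H_o=\ker\mathcal D\,/\,{\rm im}\,\mathcal K .$$
We say that $\varphi$ has *no local degrees of freedom* if $H_o$ is finite-dimensional for all $o$ in some open set.

We now comment on the literature. Refs. [1–3] treat $f(R)$, and [4, 5] give the local and global theory of dilaton gravity. The widest classes solved so far are generalized dilaton gravity [6] and, essentially equivalently, two-dimensional Horndeski theory [7, 8]. Their first-order form is a Poisson sigma model, whose Poisson tensor is degenerate because the target space has odd dimension [5]. That observation suggested the parity argument below, which needs no such model.

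Ref. [9] characterizes the theories with a spherical Birkhoff theorem in $D\ge5$ dimensions, for power series in the undifferentiated Riemann tensor. Ref. [10] proves a perturbative version for quadratic gravity.

The charges we use are those of [11, 13]. The relation between conserved forms and Killing vectors is due to Barnich, Brandt and Henneaux [12, 13], who assume that all gauge symmetries are known. Here this assumption is deduced from the finiteness of $H_o$, using Khavkine's reduction of the Killing operator [14].

Refs. [19–22] concern identically conserved tensors. The structural Lemma 3 is close to the results of [19–21], and we prove it for completeness. By [22], such tensors need not come from an action, so Theorems 3 and 4 reach beyond the Lagrangian theories. To my knowledge, Theorems 2, 3 and 4 are new.

Sections 2 and 3 prepare the coordinates and the charges. Section 4 counts the integration constants, and Sct. 5 proves the general Birkhoff theorem. Sections 6 to 8 deal with the metric alone: they give the form of the field equation, its solutions, and the converse of Birkhoff's theorem. Section 9 discusses the hypotheses.

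## 2 Gaussian coordinates

The overall sign of the metric plays no role. We may therefore choose at $o$ an orthonormal frame with $g(e_1,e_1)=1$ and $g(e_2,e_2)=\sigma=\pm1$. Let $y$ be the arc length on the geodesic with initial tangent $e_2$, and $w$ the arc length on the geodesics orthogonal to it. Then
$$ds^2=dw^2+\sigma a^2dy^2,\qquad a(0,y)=1,\quad a_w(0,y)=0,\qquad R=-\frac{2a_{ww}}{a}. \tag{2}$$
Thus a germ of a metric with a frame is the same thing as an arbitrary germ of a function $R(w,y)$.

Let $V$ be the space of perturbations $h$ of $\varphi$ that keep this form. Their metric part satisfies $h_{ww}=h_{wy}=0$ everywhere, and $h_{yy}=\partial_wh_{yy}=0$ on $w=0$.

**Lemma 1.** *Every $h$ can be brought into $V$ by adding some $\mathcal K\xi$. Moreover, $\mathcal K\xi\in V$ if and only if*
$$\xi^w=\lambda(y),\qquad \xi^y=\mu-\sigma\lambda'(y)\int_0^w\frac{dw}{a^2},\qquad \lambda''=\sigma a_{ww}(0,y)\,\lambda, \tag{3}$$
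*with $\mu$ constant. These $\xi$ form a 3-dimensional space $Z$, which contains all Killing vectors.*

*Proof:* The $ww$, $wy$ and $yy$ components of $\pounds_\xi g$ are
$$2\partial_w\xi^w,\qquad \partial_y\xi^w+\sigma a^2\partial_w\xi^y,\qquad 2\sigma a\,(a_w\xi^w+a_y\xi^y+a\,\partial_y\xi^y).$$
Prescribing the first two determines $\xi$ from its values $\lambda(y),\mu(y)$ on $w=0$. The two conditions on $w=0$ then prescribe $\mu'$ and $\lambda''-\sigma a_{ww}\lambda$. This can always be solved, and the homogeneous case is (3). q.e.d.

## 3 The charge of a Killing vector

In Scts. 3 to 5, an *operator* is a linear differential operator with analytic coefficients near $o$, acting on analytic germs at $o$. We need four standard facts.

**(F1)** An operator with finite-dimensional image is zero. Indeed, a non-zero operator maps the high powers of a suitable linear function to independent functions.

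**(F2)** For linearly independent germs $v_1,\dots,v_r$ there are scalar-valued operators $c^\alpha$ with $c^\alpha(v_\beta)\equiv\delta^\alpha_\beta$. To get them, choose $r$ derivatives of components whose matrix is invertible at $o$, and multiply by the inverse matrix.

**(F3)** (Algebraic Poincaré lemma, cf. [12, 15].) Let $\mathcal A$ be an operator with values in $q$-forms.

- If $q=0$ and $d\mathcal A=0$, then $\mathcal A=0$.
- If $q=1$ and $d\mathcal A=0$, then $\mathcal A=d\mathcal A'$ for an operator $\mathcal A'$.
- If $q=2$, then $\mathcal A(v)=\langle\xi,v\rangle+d\mathcal A'(v)$ with a unique $\xi$, namely $\xi=\mathcal A^*1$.

Here $\langle\,,\rangle$ is the pairing with values in 2-forms. For $q=1$, the leading symbol obeys $\zeta_1A_2=\zeta_2A_1$. Hence $A_i=\zeta_iA'$, and one lowers the order by subtraction. This explicit construction also applies to bilinear operators, and it preserves analytic dependence on parameters.

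**(F4)** Let $\mathcal P$ be an operator on a connected open set. For $o$ in an open dense subset, every operator that annihilates all germs at $o$ in $\ker\mathcal P$ has the form $\mathcal B\mathcal P$.

Fact (F4) follows from Riquier–Janet theory, cf. [16, 17]. Janet's algorithm uses finitely many divisions. Away from the zeros of the divisors, it gives an equivalent passive system whose members have the form $\mathcal B_j\mathcal P$. Modulo this system, any operator reduces to a finite combination of parametric derivatives. By Riquier's existence theorem ([16], Theorem 31), these derivatives take arbitrary values at $o$ on analytic solutions. So for suitable solutions their matrix is invertible near $o$, and the coefficients of the combination must vanish.

Now we define the charge. Integration by parts gives bilinear operators $\omega$ and $\tau$, with values in 1-forms and with $\omega$ antisymmetric, such that
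$$\langle h_1,\mathcal Dh_2\rangle-\langle h_2,\mathcal Dh_1\rangle=d\omega(h_1,h_2),\qquad \langle\mathcal K\xi,T\rangle-\langle\xi,\mathcal K^*T\rangle=d\tau(\xi,T). \tag{4}$$
By (1), both $d\omega(\mathcal K\xi,h)$ and $d\tau(\xi,\mathcal Dh)$ equal $\langle\mathcal K\xi,\mathcal Dh\rangle$, for all $\xi$ and $h$. So (F3) gives a scalar bilinear operator $Q$ with
$$dQ(\xi,h)=\tau(\xi,\mathcal Dh)-\omega(\mathcal K\xi,h). \tag{5}$$
For $h=\mathcal K\eta$ the right-hand side is antisymmetric in $\xi$ and $\eta$. By (F3) with $q=0$,
$$Q(\xi,\mathcal K\eta)=-Q(\eta,\mathcal K\xi)\qquad\text{for all vector fields }\xi,\eta. \tag{6}$$
Let $\xi$ be a Killing vector. By (5), $Q(\xi,h)$ is constant whenever $\mathcal Dh=0$. By (6), it vanishes for $h=\mathcal K\eta$. Hence $Q$ pairs the Killing vectors with $H_o$.

## 4 The integration constants

Let $\varphi$ have no local degrees of freedom. We call $o$ *generic* if $\dim H_o<\infty$ and (F4) holds at $o$ for both $\mathcal K$ and $\mathcal D$. Such points exist.

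**Lemma 2.** *At a generic point:*

(a) *There is an operator $\mathcal O$ with $\ker\mathcal O={\rm im}\,\mathcal K$.*

(b) *Every operator $\mathcal N$ with $\mathcal N\mathcal D=0$ has the form $\mathcal C\mathcal K^*$.*

*Proof:* Take a basis $\xi_\alpha$ of the Killing vectors, and operators $c^\alpha$ as in (F2). The operators $\xi\mapsto\xi-\sum c^\alpha(\xi)\xi_\alpha$ and $dc^\alpha$ annihilate $\ker\mathcal K$. By (F4),
$$\xi=\sum c^\alpha(\xi)\,\xi_\alpha+\mathcal G\mathcal K\xi,\qquad dc^\alpha=\mathcal A^\alpha\mathcal K .$$
Since $\mathcal K\xi_\alpha=0$, we have $\mathcal K(u\xi_\alpha)=\mathcal S_\alpha(du)$ for every function $u$, with an algebraic operator $\mathcal S_\alpha$. Put
$$\Pi=1-\mathcal K\mathcal G-\sum\mathcal S_\alpha\mathcal A^\alpha,\qquad \mathcal O=(\Pi,\ d\mathcal A^1,\dots,d\mathcal A^\kappa).$$
The preceding identities give $\mathcal O\mathcal K=0$. Conversely, let $\mathcal Oh=0$. Then $\mathcal A^\alpha h=du^\alpha$ for some functions $u^\alpha$, and $\Pi h=0$ reads
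$$h=\mathcal K\Big(\mathcal Gh+\sum u^\alpha\xi_\alpha\Big). \tag{7}$$
This proves (a).

For (b), put $\mathcal M=\mathcal N^*$, so that $\mathcal D\mathcal M=0$. On $\ker\mathcal D$ the operator $\mathcal O$ factors through $H_o$. Hence $\mathcal O\mathcal M$ has finite-dimensional image, and it vanishes by (F1). By (F3), $\mathcal A^\alpha\mathcal M=d\,\mathcal U^\alpha$ with operators $\mathcal U^\alpha$. As in (7), we get $\mathcal M=\mathcal K(\mathcal G\mathcal M+\sum\xi_\alpha\mathcal U^\alpha)$. The adjoint of this equation is (b). q.e.d.

**Theorem 1.** *At a generic point, the pairing $Q$ between the Killing vectors and $H_o$ is non-degenerate. In particular, $\dim H_o=\kappa(\varphi)$.*

*Proof:* First we show that every linear functional on $H_o$ is a charge. If $h_1,\dots,h_r$ represent a basis of $H_o$, the germs $\mathcal Oh_\beta$ are independent by Lemma 2(a). By (F2), the functional is therefore represented by an operator $\mathcal F=c\,\mathcal O$ that takes constant values on $\ker\mathcal D$.

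By (F4), $d\mathcal F=\mathcal B\mathcal D$. Then $d\mathcal B\,\mathcal D=0$, and Lemma 2(b) gives $d\mathcal B=\mathcal C\mathcal K^*$. Write $\mathcal C(v)=-\langle\xi,v\rangle+d\mathcal C'(v)$. With (4) we obtain
$$d\,\big[\mathcal BT-\mathcal C'\mathcal K^*T-\tau(\xi,T)\big]=-\langle\mathcal K\xi,T\rangle\qquad\text{for all }T.$$
The uniqueness in (F3) forces $\mathcal K\xi=0$. So the bracket is closed and equals $d\mathcal B'T$.

Insert $T=\mathcal Dh$ and use (1) and (5). This gives $d\,[\mathcal Fh-Q(\xi,h)-\mathcal B'\mathcal Dh]=0$ for all $h$. By (F3) this last bracket is zero, so $\mathcal F=Q(\xi,\cdot)$ on $\ker\mathcal D$.

Second, let $\xi$ be a Killing vector with $Q(\xi,\cdot)=0$ on $\ker\mathcal D$. By (F4), $Q(\xi,\cdot)=\mathcal B'\mathcal D$, and (5) becomes $[\tau(\xi,\cdot)-d\mathcal B']\,\mathcal D=0$. Lemma 2(b) gives
$$\tau(\xi,\cdot)-d\mathcal B'=\mathcal C'\mathcal K^* .$$
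Apply $d$ and use (4). The operator $\mathcal C=\langle\xi,\cdot\rangle+d\mathcal C'$ then satisfies $\mathcal C\mathcal K^*=0$. So the image of $\mathcal C^*$ consists of Killing vectors, and $\mathcal C=0$ by (F1). By (F3), $\xi=0$. q.e.d.

Thus the single integration constant found in [1] is not special to $f(R)$. In any covariant Lagrangian theory, a solution with exactly one Killing vector has either one or infinitely many independent linear perturbations modulo gauge, at the points of a dense set.

## 5 The Killing vector

**Theorem 2.** *Let $\mathcal L_t$ be Lagrangians of bounded order that depend analytically on a parameter $t$ in an interval containing $0$. Let $\varphi_t$ be solutions of $\mathcal L_t$ that are jointly analytic in $t$ and the coordinates. Suppose that $\varphi_0$ has no local degrees of freedom.*

*Then there is a number $\kappa_*$ such that $\kappa(\varphi_t)\ge\kappa_*$ for all $t$, with equality outside a discrete set, and*
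$$\kappa(\varphi_0)-\kappa_*\quad\text{is even.}$$
*In particular, if $\varphi_0$ has one or three Killing vectors, then every $\varphi_t$ has a Killing vector.*

The Lagrangian may be independent of $t$. No assumption is made on the degrees of freedom for $t\neq0$.

*Proof:* Choose a point $o$ generic for $\varphi_0$. By coordinate changes analytic in $t$, bring all the metrics with small $t$ into the form (2). By (3), the space $Z_t$ is parametrized linearly by $\alpha=(\lambda(0),\lambda'(0),\mu)\in\mathbb R^3$, with analytic dependence on $t$. Write its elements as $\xi_t(\alpha)$.

Each Taylor coefficient at $o$ of $\mathcal K_t\xi_t(\alpha)$ is a linear form in $\alpha$ over the ring $\mathbb R\{t\}$ of convergent power series. This ring is a discrete valuation ring, so we can apply the elementary divisor theorem to the module generated by these forms. It gives a basis $\xi_1(t),\xi_2(t),\xi_3(t)$ of $Z_t$ and exponents $\nu_i\in\{0,1,\dots,\infty\}$ such that
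$$\mathcal K_t\xi_i=t^{\nu_i}h_i(t)\quad(\nu_i<\infty),\qquad \mathcal K_t\xi_i=0\quad(\nu_i=\infty). \tag{8}$$
Here the $h_i(t)\in V$ are analytic in $t$, and linearly independent for every small $t$, including $t=0$.

Consequently, the $\xi_i(0)$ with $\nu_i>0$ form a basis of the Killing vectors of $\varphi_0$. For small $t\ne0$, the $\xi_i(t)$ with $\nu_i=\infty$ form a basis of those of $\varphi_t$. This much of the argument can be repeated around any value of $t$. Since the interval is connected, it yields $\kappa_*$. It remains to show that
$$\Lambda=\{i:\ 0<\nu_i<\infty\}$$
has an even number of elements.

From (1) and (8) we get $\mathcal D_th_i=0$, also at $t=0$. Suppose that a combination of the $h_j(0)$, $j\in\Lambda$, equals $\mathcal K_0\xi$. It lies in $V$, so $\xi\in Z_0$ by Lemma 1. It is then also a combination of the $h_i(0)$ with $\nu_i=0$, and so its coefficients vanish. Hence the $h_j(0)$, $j\in\Lambda$, are independent in $H_o$. By Theorem 1, the matrix
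$$\Omega_{ij}=Q_0\big(\xi_i(0),h_j(0)\big),\qquad \nu_i>0,\quad j\in\Lambda,$$
has independent columns.

The operator $Q_t$ can be chosen analytic in $t$, by (F3). Insert (8) into (6). For $\nu_i=\infty$ we get $Q_t(\xi_i,h_j)=0$, and otherwise
$$t^{\nu_j}Q_t(\xi_i,h_j)=-t^{\nu_i}Q_t(\xi_j,h_i).$$
Therefore $\Omega_{ij}=0$ for $\nu_i>\nu_j$, and $\Omega_{ij}=-\Omega_{ji}$ for $\nu_i=\nu_j$.

The rows outside $\Lambda$ vanish, so the square matrix $(\Omega_{ij})_{i,j\in\Lambda}$ is invertible. When ordered by the exponents, it is block triangular with antisymmetric diagonal blocks. Each of these blocks is invertible and so has even size. q.e.d.

**Formal series.** Let $\mathcal L_t$ and $\varphi_t$ be formal power series in $t$ with analytic coefficients. The order of the coefficients of $\mathcal L_t$ may now be unbounded. The form (2) is reached order by order through Lemma 1, and the rest of the proof holds with $\mathbb R[[t]]$ in place of $\mathbb R\{t\}$. So for odd $\kappa(\varphi_0)$ there is, at a generic point, a formal series $\xi_t$ with $\xi_0\ne0$ and $\pounds_{\xi_t}\varphi_t=0$ to all orders.

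**Corollary 1.** *In Theorem 2, let $\psi$ consist of scalar fields. If $\varphi_0$ has a Killing vector, then so does every $\varphi_t$.*

*Proof:* We exclude $\kappa(\varphi_0)=2$. If $\xi$ and $u\xi$ are both Killing vectors, then $u_{;(i}\xi_{j)}=0$, and $u$ is constant. So two independent Killing vectors span the tangent plane on an open set. Then $R$ and all the scalars are constant, and $\kappa=3$. q.e.d.

**Corollary 2.** *Let $\mathcal L_0$ be $f(R)\sqrt g$ with $f''\ne0$, or a generalized dilaton Lagrangian $[\Phi R-2U(\Phi,\Phi_{;k}\Phi^{;k})]\sqrt g$. Add arbitrary covariant corrections $t\mathcal L_1+t^2\mathcal L_2+\dots$ in the same fields. Then every analytic family of solutions has a Killing vector for each $t$, and every formal series solution has one to all orders.*

*Proof:* The solutions of $\mathcal L_0$ have a Killing vector [1, 6], so we only have to check that $H_o$ is finite-dimensional. The field equations give $\Phi_{;ij}$ and $R$ as functions of $g_{ij}$, $\Phi$ and $\Phi_{;k}$; see [6], eq. (31). For $f(R)$ the same holds with $\Phi=f'(R)$, by eq. (12) below.

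Linearize in the gauge $V$. For $k\ge1$, the $k$-jets of $\delta\Phi$ and $\delta a$ at $o$ determine the $(k+1)$-jet of $\delta\Phi$ and the $(k-1)$-jet of $\delta R$. By (2) they then determine the $(k+1)$-jet of $\delta a$. The 1-jet of $\delta a$ vanishes, so $\dim H_o\le3$. q.e.d.

Corollary 2 includes the spherical reduction of Einstein's theory in any dimension $D\ge4$, with arbitrary higher-derivative corrections.

*Example:* A loss of two Killing vectors does occur. Take 1-forms $\theta^1,\theta^2$, scalars $Y_1,Y_2$, and
$$\mathcal L=Y_1\,d\theta^1+Y_2\,(d\theta^2+\theta^1\wedge\theta^2).$$
A Lagrange multiplier imposes $g=(\theta^1)^2+\sigma(\theta^2)^2$ and vanishes on solutions. The remaining equations are
$$d\theta^1=0,\qquad d\theta^2=-\theta^1\wedge\theta^2,\qquad dY_1=-Y_2\theta^2,\qquad dY_2=Y_2\theta^1 .$$
They are solved by $\theta^1=dw$, $\theta^2=e^{-w}dy$, $Y_1=-ty$, $Y_2=te^w$.

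At $t=0$, the linearized equations make $\delta\theta$ pure gauge and leave two constants in $\delta Y$. The Killing vectors are $\partial_y$ and $\partial_w+y\partial_y$. For $t\neq0$ we have $dY_1\wedge dY_2\ne0$, and no vector preserves all the fields. So the parity condition in Theorem 2 cannot be omitted.

## 6 Metric theories of arbitrary order

From now on the metric is the only field, and no Lagrangian is required. Put $S_k=R_{;(i_1\dots i_k)}$. In the frame $e_1=\partial_w$, $e_2=a^{-1}\partial_y$, the component of $S_k$ with $j$ indices equal to 2 is
$$a^{-j}\,\partial_w^{k-j}\partial_y^jR+\dots \tag{9}$$
The dots denote a polynomial in $1/a$ and in derivatives of $a$ and $R$ of order less than $k$.

On $w=0$, eq. (2) expresses the derivatives of $a$ of order $l$ through derivatives of $R$ of order at most $l-2$. So the $k$-jet of $R(w,y)$ at $o$ corresponds bijectively to $(S_0,\dots,S_k)$. In particular, the $S_k$ are independent variables.

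A *field tensor* is a symmetric tensor $E_{ij}$ with $E_{ij}{}^{;j}\equiv0$ whose frame components are smooth functions of $S_0,\dots,S_n$. These functions are equivariant under rotations, respectively boosts. Every covariant metric Lagrangian yields such a tensor.

We take $n\ge2$. For $n>2$ we require that $E$ really depends on $S_n$. The *order* is $N=n+2$, and we put $m=N-4$. The variables $(S_0,\dots,S_{n-1})$ range over a connected invariant open set $\mathcal W$, and $S_n$ is unrestricted. The latter costs nothing, since $E$ turns out to be affine in $S_n$.

It is convenient to use
$$B_{ij}=g_{ij}E^k{}_k-E_{ij},\qquad (b_0,b_1,b_2)=(B_{11},B_{12},B_{22}).$$
The field equation is $B=0$. Conservation of $E$ is equivalent to
$$B_{11;2}=B_{12;1},\qquad B_{12;2}=B_{22;1}. \tag{10}$$
Let $s_j$ be the component of $S_n$ with $j$ indices equal to 2.

**Lemma 3.** *There are functions $p_k$ and $q_i$ on $\mathcal W$ with*
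$$b_i=\sum_{k=0}^mp_k\,s_{k+i}+q_i,\qquad i=0,1,2. \tag{11}$$
*If $N=4$, then locally on $\mathcal W$ there is a function $f(R)$ such that $B$ is the field tensor of $f(R)\sqrt g$, namely*
$$B_{ij}=G_{;ij}+\tfrac12(RG-f)\,g_{ij},\qquad G=f'(R). \tag{12}$$

*Proof:* Put $\partial_j=\partial/\partial s_j$ for $0\le j\le n$, and $\partial_j=0$ for all other integers $j$. By the Ricci identity, $\nabla S_l$ equals $S_{l+1}$ plus a polynomial in $S_0,\dots,S_{l-1}$. Comparing the coefficients of $S_{n+1}$ in (10) gives
$$\partial_jb_i=\partial_{j+1}b_{i+1}\qquad\text{for } i=0,1 \text{ and all } j .$$
With $p_j=\partial_jb_0$, this says $\partial_jb_i=p_{j-i}$, where $p_j=0$ unless $0\le j\le n-2$. Moreover,
$$\partial_kp_j=\partial_{j+1}\partial_kb_1=\partial_{j+1}\partial_{k-1}b_0=\partial_{k-1}p_{j+1}.$$
Iterating this identity gives $\partial_kp_j=0$, which proves (11). The same comparison for $n=1$ and $n=0$ shows that a solution of (10) depending only on $S_0$ and $S_1$ is locally constant. By equivariance it is then a constant multiple of $g_{ij}$.

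For $n=2$ we have $B_{ij}=p\,R_{;ij}+q_{ij}$. The terms quadratic in $S_2$ in the two equations (10) are
$$\frac{\partial p}{\partial R_{;2}}\,(s_0s_2-s_1^2)\qquad\text{and}\qquad-\frac{\partial p}{\partial R_{;1}}\,(s_0s_2-s_1^2).$$
Hence $p=p(R)$ locally. Choose $f$ with $f''=p$. The tensor (12) satisfies (10), and it differs from $B$ by a function of $S_0$ and $S_1$. The difference is therefore a constant multiple of $g_{ij}$, which we absorb by adding a constant to $f$. q.e.d.

For a covector $\zeta$ we define the *symbol*
$$P(\zeta)=\sum_{k=0}^mp_k\,\zeta_1^{m-k}\zeta_2^k .$$
Adding $\zeta^{\otimes n}$ to $S_n$ changes $B_{ij}$ by $P(\zeta)\zeta_i\zeta_j$, so $P$ does not depend on the frame. We call a solution *regular* at $o$ if $P$ is not the zero polynomial there. For $f(R)$ this is the condition $f''\ne0$ of [1]. At a regular point, a small rotation or boost of the frame achieves $p_0\ne0$.

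## 7 Solutions of the metric theories

In the coordinates (2) put $\phi_k(y)=\partial_w^kR(0,y)$. As *data* we take $m$ analytic germs and three constants:
$$\phi_0(y),\dots,\phi_{m-1}(y);\qquad \phi_m(0),\quad\phi_m'(0),\quad\phi_{m+1}(0). \tag{13}$$
These data fix the $(m+1)$-jet of $R$ at $o$, and every such jet occurs. So they fix $(S_0,\dots,S_{n-1})$ at $o$. We call them *admissible* if this point lies in $\mathcal W$ and $p_0\ne0$ there.

**Theorem 3.** *Let $E$ be an analytic field tensor of order $N=m+4$. Every set of admissible data belongs to exactly one germ of an analytic solution of the form (2). Every analytic solution that is regular at $o$ is obtained in this way.*

*Proof:* We first solve $b_1=b_2=0$ on the line $w=0$. By (9) and (11), these equations read
$$p_0\,\phi_m''+\sum_{k\ge1}p_k\,\phi_{m-k}^{(k+2)}+\tilde q_2=0,$$
$$p_0\,\phi_{m+1}'+\sum_{k\ge1}p_k\,\phi_{m+1-k}^{(k+1)}+\tilde q_1=0 .$$
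The $p_k$ and $\tilde q_i$ depend analytically on the $(m+1)$-jet of $R$. Besides the prescribed functions, they therefore contain only $\phi_m$, $\phi_m'$ and $\phi_{m+1}$.

Solve the first equation for $\phi_m''$ and insert the result into the second. This gives an ordinary differential system in normal form for $(\phi_m,\phi_m',\phi_{m+1})$. The three constants in (13) select a unique analytic solution.

Next insert $R=-2a_{ww}/a$ into $b_0=0$. This is one equation of order $N$ for $a$. It is affine in the derivatives of order $N$, and the coefficient of $\partial_w^Na$ is $-2p_0/a\neq0$. Its Cauchy data on $w=0$ are
$$a=1,\qquad a_w=0,\qquad \partial_w^{l+2}a=-\tfrac12\,\partial_w^l(aR),\quad 0\le l\le m+1 .$$
They correspond bijectively to $\phi_0,\dots,\phi_{m+1}$. The Cauchy–Kovalevskaya theorem gives a unique analytic solution $a$.

It remains to show that $b_1$ and $b_2$ also vanish for $w\neq0$. With $\chi=a_w/a$ we have
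$$\nabla_{e_1}e_i=0,\qquad \nabla_{e_2}e_1=\chi e_2,\qquad \nabla_{e_2}e_2=-\sigma\chi e_1 .$$
Since $b_0\equiv0$, the identities (10) become
$$\partial_w(a^2b_1)=0,\qquad \partial_w(a\,b_2)=\partial_yb_1 .$$
Both functions vanish on $w=0$, so $b_1\equiv0$ and then $b_2\equiv0$.

Conversely, a regular solution has admissible data in a frame with $p_0\neq0$. It must satisfy each of the equations solved above, which gives uniqueness. q.e.d.

For $N=4$ only the three constants remain. On a solution of non-constant curvature, two of them locate the frame, and the third is the integration constant of [1].

For $N\ge5$, differentiating with respect to the free functions gives infinitely many independent linearized solutions in $V$. By Lemma 1, at most a 3-dimensional subspace of them is pure gauge. So a regular solution has local degrees of freedom exactly if $N\geq5$.

## 8 The converse of Birkhoff's theorem

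Put
$$X=R_{;k}R^{;k},\qquad J=\varepsilon^{ij}R_{;i}R^{;k}R_{;kj}.$$
The 2-form $dR\wedge dX$ is a non-zero multiple of $J$ times the volume form. A Killing vector annihilates both $R$ and $X$. So if $J(o)\ne0$, there is no non-zero Killing vector near $o$.

**Theorem 4.** *For an analytic field tensor $E\not\equiv0$, the following are equivalent:*

(i) *Every analytic solution has a Killing vector.*

(ii) *The order is $N=4$.*

(iii) *Locally on $\mathcal W$, the tensor $E$ is the field tensor of a Lagrangian $f(R)\sqrt g$.*

*For $N\ge5$, admissible data exist, and those in an open dense set give solutions without any Killing vector.*

*Proof:* Lemma 3 and eq. (12) show that (ii) and (iii) are equivalent.

Let $N\geq5$. Since $E$ depends on $S_n$, the symbol is non-zero at some point of $\mathcal W$. After a change of frame, $p_0\neq0$ on a non-empty open subset of $\mathcal W$. Because $n-1\ge2$, both $S_1$ and $S_2$ are coordinates on $\mathcal W$, and $J$ is a non-zero polynomial in them. So $J(o)\ne0$ is an open dense condition on the admissible data. Theorem 3 now gives solutions that violate (i).

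Finally, assume (iii). By (12), $G_{;ij}$ is proportional to $g_{ij}$, so $\varepsilon_{lm}G^{;m}$ is a Killing vector, as in [1]. If this vector vanishes identically, then $G$ is a constant $c$, and (12) gives $f(R)=cR$ on the range of $R$. If $R$ were not constant, then $f=cR$ would hold on an interval. Then $E$ would vanish on an open set, hence everywhere, contrary to the assumption. So the curvature is constant, and $\kappa=3$. q.e.d.

The last paragraph also applies to smooth $f$ and smooth metrics. There it replaces the hypothesis $f''\neq0$ of [1] by the condition that $f$ is not of the form $cR$ on any interval. This condition is necessary: otherwise every metric with curvature in that interval is a solution.

*Example:* For $\mathcal L=F(R,X)\sqrt g$ put $W=F_R-2(F_XR^{;k})_{;k}$. Variation gives
$$B_{ij}=W_{;ij}+\tfrac12(RW-F)g_{ij}+F_X\,(Xg_{ij}-R_{;i}R_{;j}),$$
$$P(\zeta)=-2F_X\,\zeta^k\zeta_k-4F_{XX}\,(R^{;k}\zeta_k)^2 .$$
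The symbol vanishes identically only if $F_X\equiv0$. So any dependence on $X$ gives $N=6$, two free functions, and solutions without symmetry.

*Example:* The eighth-order Lagrangian $(\Box\ln R-R)^2\sqrt g$ has the regular solution
$$ds^2=e^{-\rho}(dx^2+\sigma\,dy^2),\qquad \rho=\tfrac12x^2+y .$$
Indeed, $R=e^\rho=\Box\ln R$. Here $X=e^{3\rho}(x^2+\sigma)$, so $dR\wedge dX\ne0$ for $x\neq0$, and there is no Killing vector.

## 9 Discussion

We close with four remarks on the scope of these results.

1. The transformation to dilaton gravity given in [1] has no analogue for $N\ge5$. A metric built locally and covariantly from a solution of generalized dilaton gravity inherits its Killing vector. By Theorem 4, generic solutions of the higher-order theories have none.

2. Theorem 2 concerns the solutions on an analytic family, and it cannot be extended to all solutions of $\mathcal L_t$. For $t\ne0$, the Lagrangian $(R^2+tX)\sqrt g$ has solutions without a Killing vector, by Theorem 4. By Corollary 2, none of them lies on a family that is analytic through $t=0$.

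3. Theorem 3 leaves out the solutions on which $P$ vanishes, and these admit no comparable description. For any curvature invariant $I$, every metric with $I\equiv0$ is such a solution of $I^3\sqrt g$.

4. Analyticity is used in Theorems 1 to 4. For a merely smooth field tensor, Lemma 3 still holds, and the steps in the proof of Theorem 3 determine a unique Taylor series from the data. For $N\ge5$ this gives smooth metrics with $J(o)\ne0$ on which $E$ vanishes to infinite order at $o$. The existence of exact smooth solutions in that case is not proved here.
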